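\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Statement}{\sc Statement}
\newcommand{\B}{\mathbb{B}^m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complemented Submodules and Similarity]{Complemented Submodules of the Drury-Arveson Module and Similarity}
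\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^2_m$ be the Drury-Arveson (DA) module, let $\theta$ be a multiplier from $H^2_m\otimes\cle$ to $H^2_m\otimes\cle_*$ with closed range, where $\cle$ and $\cle_*$ are separable, and let $\clh_\theta$ be its cokernel. Douglas, Foias and Sarkar proved that if $\clh_\theta$ is similar to some $H^2_m\otimes\clf$, then $\theta\psi\theta=\theta$ for a multiplier $\psi$, and they left the converse open. We show that the converse holds precisely when $m=1$ or at least one of $\cle$, $\cle_*$ is finite dimensional. The positive part rests on the theorem that every finitely generated projective module over the multiplier algebra of $H^2_m$ is free. For the negative part we construct, for each $m\geq 2$, a complemented submodule of $H^2_m\otimes\ell^2$ with one dimensional fibers which is not similar to a DA-module.
\end{abstract}

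\maketitle

\section{Introduction}

A classical theorem of Sz.-Nagy and Foias \cite{NF} detects similarity to a unilateral shift through the left invertibility of the characteristic function. Douglas, Foias and Sarkar \cite{DFS} carried one half of it over to the Drury-Arveson (DA) module $H^2_m$. If a multiplier $\theta$ has closed range and
$$\clh_\theta=(H^2_m\otimes\cle_*)/\theta(H^2_m\otimes\cle)$$
is similar to some $H^2_m\otimes\clf$, then $\theta$ has a regular inverse, that is, a multiplier $\psi$ with $\theta\psi\theta=\theta$. They reduced the converse to the question of whether complemented submodules of DA-modules are similar to DA-modules (\cite[Statements 6--8]{DFS}).

In this paper we decide the question for every finite $m$ and all separable coefficient spaces. Our main result, Theorem \ref{main}, says that \emph{the converse holds for all multipliers from $H^2_m\otimes\cle$ to $H^2_m\otimes\cle_*$ if and only if $m=1$, or $\dim\cle<\infty$, or $\dim\cle_*<\infty$.} For matrices we also obtain a pointwise criterion for similarity and the analogue of Tolokonnikov's completion lemma \cite{Tol}.

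Similarity of quotient modules and of commuting tuples has since been studied by means of curvature in \cite{DKKS}, \cite{JS} and \cite{JJKX}. The closest earlier results on the algebraic side are the corona theorem for $H^2_m$ of Costea, Sawyer and Wick \cite{CSW}, which we use, and the projective freeness of $H^\infty(\mathbb D)$ and related algebras (see Brudnyi and Sasane \cite{BS} and the references there). To our knowledge, the converse had not been decided for any $m\geq2$, even for matrices.

Section 2 collects the results that we quote. In Section 3 we treat infinite dimensional $\cle_*$ and give the counterexample, which is built on a tree of automorphisms of the ball. In Section 4 we estimate the uniform distance from a smooth function to the multiplier algebra. In Section 5 we use that estimate to show that parallel transport along radii extends continuously to the maximal ideal space, and we deduce the result for finite dimensional $\cle_*$. For $H^\infty(\mathbb D)$, extension theorems of this kind go back to Sundberg \cite{Su}, Axler and Shields \cite{AS} and Bishop \cite{Bi}. We end with some remarks.

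\section{Preliminaries}

Throughout, $1\le m<\infty$ and Hilbert spaces are separable. The space $H^2_m$ has the reproducing kernel $k_y(z)=(1-\la z,y\ra)^{-1}$ on the unit ball $\B$. By a \emph{DA-module} we mean $H^2_m\otimes\clf$ for some Hilbert space $\clf$. The bounded module maps from $H^2_m\otimes\cle$ to $H^2_m\otimes\cle_*$ are the operators $M_\theta$ given by multipliers $\theta\in\clm(\cle,\cle_*)$. We put $\|\theta\|=\|M_\theta\|$ and $\clm=\clm(\C,\C)$. Two modules are \emph{similar}, written $\cong$, if there is an invertible bounded module map between them. Recall that multiplier norms are invariant under automorphisms of $\B$, and that von Neumann's inequality applies to contractive elements of $\clm$ (see \cite{H}).

\begin{Theorem}[Douglas-Foias-Sarkar {\cite[Theorem 3.4, Corollary 3.7]{DFS}}]\label{DFS}
Let $\theta\in\clm(\cle,\cle_*)$ have closed range. If $\clh_\theta$ is similar to a DA-module, then $\theta$ has a regular inverse. If $\psi$ is a regular inverse, then $I-\theta\psi$ is idempotent and $\clh_\theta\cong\ran M_{I-\theta\psi}$.
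\end{Theorem}

We need two consequences of commutant lifting.

\begin{Theorem}\label{Leech}
{\rm (i)} {\rm(Ball-Trent-Vinnikov \cite{BTV})} Let $X\subset\B$, and let $a(z)\in\mathcal L(\clg,\C)$ and $w(z)\in\C$ be given for $z\in X$. If $(a(z)a(y)^*-w(z)\overline{w(y)})k_y(z)$ is positive semidefinite on $X$, then $a\Phi=w$ on $X$ for a contractive $\Phi\in\clm(\C,\clg)$.

{\rm (ii)} {\rm(Aleman-Hartz-McCarthy-Richter \cite{AHMR})} If $F\in H^2_m\otimes\clg$ and $\|F\|\le1$, then $(1-\phi)F$ is a contractive element of $\clm(\C,\clg)$ for some contractive $\phi\in\clm$ with $\phi(0)=0$.
\end{Theorem}

Put $\lambda(z)=1-|z|^2$ and $R=\sum z_j\partial/\partial z_j$. Let $\clk_n$ be the space with kernel $k_y(z)^{1+2n}$. Then $\clk_0=H^2_m$, and $1+R$ is an isomorphism of $\clk_n$ onto $\clk_{n+1}$. For $2n>m-1$, $\clk_n$ is the Bergman space of the measure $\lambda^{2n-m}dV$ (see \cite{H}). Say that a holomorphic function has \emph{order} $j$ if it multiplies $\clk_n$ into $\clk_{n+j}$ for all $n\geq0$. Elements of $\clm$ have order $0$, by the Schur product theorem. Orders add under products, and $R$ raises the order by one since $(Rg)f=R(gf)-gRf$.

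\begin{Theorem}\label{corona}
{\rm (i)} {\rm(Ortega-F\`abrega \cite{OF})} If $2n>m-1$, $\phi\in H^\infty(\B)$ and $(R^n\phi)H^2_m\subset\clk_n$, then $\phi\in\clm$.

{\rm (ii)} {\rm(Costea-Sawyer-Wick \cite{CSW})} The ball is dense in the maximal ideal space of $\clm$.
\end{Theorem}

\begin{Theorem}[Novodvorskii-Taylor {\cite{N}, \cite[\S7.5]{T}}]\label{NT}
A finitely generated projective module over a commutative unital Banach algebra is free if and only if the associated vector bundle over the maximal ideal space is trivial.
\end{Theorem}

\section{Hilbert modules of infinite multiplicity}

For $\theta\in\clm(\cle,\cle_*)$ with closed range, consider the following two properties.

\begin{Statement}\label{S1}
The module $\clh_\theta$ is similar to a DA-module.
\end{Statement}

\begin{Statement}\label{S2}
The multiplier $\theta$ has a regular inverse.
\end{Statement}

The first implies the second by Theorem \ref{DFS}. In this section $\cle_*$ is infinite dimensional, and we show that the reverse implication depends on $\cle$.

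\begin{Theorem}\label{finE}
If $\dim\cle<\infty=\dim\cle_*$, then Statement \ref{S2} implies Statement \ref{S1}.
\end{Theorem}

\begin{proof}
Let $\psi$ be a regular inverse, $Q=I-\theta\psi$, $\cls=\ran M_Q$ and $\clr=H^2_m\otimes\ell^2$. With the Hilbert-Schmidt norm on its values, $\theta$ is a vector valued $H^2_m$ function. So, given $\varepsilon>0$, we can choose isometries $V_n:\ell^2\to\cle_*$, $n\in\mathbb Z$, onto the spans of disjoint infinite subsets of an orthonormal basis, such that $F=(4^{|n|}\varepsilon^{-1}V_n^*\theta)_n$ has $H^2_m$ norm at most one. Take $\phi$ from Theorem \ref{Leech}(ii) and put $\sigma=1-\phi$. Then $\re\sigma>0$, and in multiplier norm
$$\|\sigma V_n^*\theta\|\le(\dim\cle)^{1/2}4^{-|n|}\varepsilon .$$

On the right half-plane define
$$\alpha(x)=\frac{x(2x+3)}{(1+x)^{1/2}(2+x)^2},\qquad \beta(x)=\frac{x}{(1+x)^{3/2}}.$$
Both are $O(\min(|x|,|x|^{-1/2}))$, and $\alpha(x)\beta(x)=G(x)-G(x/2)$ with $G(x)=x^2/(1+x)^2$. By von Neumann's inequality,
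$$A=\sum_n\alpha(2^n\sigma)V_n,\qquad B=\sum_n\beta(2^n\sigma)V_n^*$$
are multipliers with norms bounded independently of $\varepsilon$. Telescoping gives $BA=I$. Since $\|\beta(2^n\sigma)/\sigma\|\le2^n$, we have $\|B\theta\|\le3(\dim\cle)^{1/2}\varepsilon$. Thus $BQA=I-B\theta\psi A$ is invertible for small $\varepsilon$, and $\cls\cong\clr\oplus\cls'$ for some module $\cls'$.

We finish with Pe{\l}czy\'nski's decomposition argument. Since $\clr\cong\cls\oplus\cls''$ for some $\cls''$, we get $\clr\cong\ell^2(\cls)\oplus\ell^2(\cls'')\cong\cls\oplus\clr$. Hence $\cls\cong\clr\oplus\clr\oplus\cls'\cong\clr\oplus\cls\cong\clr$.
\end{proof}

We turn to the counterexample.

\begin{Theorem}\label{counter}
For $m\ge2$ there exist $\theta,\psi\in\clm(\ell^2,\ell^2)$ with $\psi\theta=I$ and $\dim\ker\psi(z)=1$ for all $z$, such that $\clh_\theta\otimes\clg$ is not similar to a DA-module for any Hilbert space $\clg\ne\{0\}$.
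\end{Theorem}

\begin{proof}
The coordinates $s=(1-z_1)/(1+z_1)$ and $w=(z_2,\dots,z_m)/(1+z_1)$ identify $\B$ with $\{\re s>|w|^2\}$, and
\begin{equation}\label{cayley}
\lambda(z)=|1+z_1|^2(\re s-|w|^2).
\end{equation}
Fix a large integer $n$ and put $N=n^5$. For $(a,t)\in\C\times\mathbb R$, the automorphism
$$g_{a,t}(s,w)=\big(N(s-2\bar aw_1+|a|^2+it),\ \sqrt N\,(w_1-a,w_2,\dots,w_{m-1})\big)$$
multiplies $\re s-|w|^2$ by $N$. Let $V$ be the tree of finite words in the $N$ letters
$$(a,t)=\big((j+ik)n^{-2},\ ln^{-4}\big),\qquad 1\le j,k\le n,\quad 1\le l\le n^3.$$
Its root $o$ is the empty word, and $c^-$ denotes the parent of a vertex $c\neq o$. Put $g_o=\mathrm{id}$, and $g_c=g_{a,t}\circ g_{c^-}$ if $(a,t)$ is the last letter of $c$. Define
$$s_v=s\circ g_v,\qquad r_v=\frac1{1+s_v},\qquad u_v=1-r_v .$$
For any automorphism $g$, a bounded holomorphic function of $s\circ g$ has multiplier norm at most its supremum on the half-plane. In particular $r_v$ and $u_v$ are contractive.

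We claim that for distinct children $c,c'$ of a vertex $v$,
\begin{equation}\label{small}
\|u_vr_c\|\le4/n,\qquad\|r_cr_{c'}\|\le4/n .
\end{equation}
By invariance we may take $v=o$, $c=(a,t)$ and $c'=(a',t')$. Substituting $s=s_c/N+2\bar aw_1-|a|^2-it$ in $u_o=sr_o$, and using $2w_1r_o=z_2$, gives
$$u_or_c=N^{-1}r_ou_c+\bar az_2r_c-(|a|^2+it)r_or_c .$$
This proves the first estimate. If $a=a'$, then $s_{c'}-s_c$ is a constant of modulus at least $n$, and $r_cr_{c'}=(r_c-r_{c'})/(s_{c'}-s_c)$. If $a\ne a'$, let $g$ be the automorphism with parameters $((a+a')/2,(t+t')/2)$. Then
$$r_cr_{c'}=\frac{r_c+r_{c'}}{2+2\,s\circ g+N|a-a'|^2/2},\qquad N|a-a'|^2\ge n.$$
The second estimate follows in both cases.

Choose polynomials $A,B$ with $A(r)(1-r)^{12}+B(r)r^{12}=1$. Define a multiplier $\psi$ from $\ell^2(V)$ to $\ell^2(V\setminus\{o\})$, and a multiplier $\theta_0$ in the opposite direction, by
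$$(\psi x)_c=u_c^6x_c-r_c^6x_{c^-},\qquad(\theta_0y)_v=A(r_v)u_v^6y_v-\sum_{c^-=v}B(r_c)r_c^6y_c ,$$
where $y_o=0$. They are bounded because their entries are uniformly bounded and each row and column has at most $N+1$ nonzero entries. The diagonal entries of $\psi\theta_0$ equal $1$. Its other nonzero entries join a vertex to a parent, a child or a sibling, so there are at most $2N$ of them in each row and column. By \eqref{small}, each has norm at most $Cn^{-6}$ with $C$ absolute. The Schur test gives $\|\psi\theta_0-I\|\le2C/n<1$. Hence $\theta=\theta_0(\psi\theta_0)^{-1}$ satisfies $\psi\theta=I$, and $\clh_\theta\cong\cls:=\ker M_\psi$.

A vector in $\ker\psi(z)$ is determined by its coordinate at $o$. The idempotents $I-\theta(z)\psi(z)$ therefore have a constant rank, which is $0$ or $1$. It is not $0$, because $\psi(z)$ applied to the basis vector at $o$ tends to zero when $w=0$ and $s\to+\infty$, whereas $\theta(z)$ is bounded.

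Suppose that $X:H^2_m\otimes\clf\to\cls\otimes\clg$ is a similarity. Then $\clf\ne\{0\}$, and $X$ is a multiplier with the left inverse $X^{-1}((I-\theta\psi)\otimes I)$. So, for a nonzero $f\in\clf$, the function $x=X(1\otimes f)=(x_v)_{v\in V}$ satisfies
$$\|x(z)\|\ge\delta>0\quad(z\in\B),\qquad u_c^6x_c=r_c^6x_{c^-}.$$

Fix $v\ne o$ and evaluate at the point $z^v=g_v^{-1}(1,0)$, where $r_v=u_v=1/2$. Using \eqref{small} and $r_c+u_c=1$, we can work outward from $v$. We find that $|u_c|\le8/n$ for every proper ancestor $c$ of $v$, and that $|r_c|\le8/n$ for every other $c\neq v$. Thus $\|x_v(z^v)\|=\|x_{v^-}(z^v)\|$, and crossing any other edge in the direction away from $\{v,v^-\}$ multiplies the norm of the coordinate by at most $(16/n)^6$. There are at most $2N^k$ vertices at distance $k$ from $\{v,v^-\}$. For large $n$ it follows that
$$\delta^2\le\|x(z^v)\|^2\le4\|x_v(z^v)\|^2 .$$
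Moreover $|1+z^v_1|=2|r_o(z^v)|\ge1$, so \eqref{cayley} gives $\lambda(z^v)\ge N^{-|v|}$, where $|v|$ is the length of $v$. The reproducing property now yields
$$\|x\|^2=\sum_v\|x_v\|^2\ge\sum_{v\ne o}\lambda(z^v)\|x_v(z^v)\|^2\ge\frac{\delta^2}4\sum_{k\ge1}N^kN^{-k}=\infty,$$
a contradiction.
\end{proof}

The submodule $\cls$ is complemented by $\ran M_\theta\cong H^2_m\otimes\ell^2$. Thus Statements 6, 7 and 8 of \cite{DFS} are false for every $m\ge2$, and taking $\clg=\ell^2$ shows that infinite dimensional fibers do not restore them.

\section{Uniform approximation by multipliers}

Put $D=D(z,y)=|1-\la z,y\ra|$, and let $\varphi_y$ be the involutive automorphism interchanging $0$ and $y$. Differential forms, distance $\rho$ and arc length $ds$ are measured in the invariant metric $|v|_z^2=\lambda(z)^{-1}|v|^2+\lambda(z)^{-2}|\la v,z\ra|^2$. We use the following standard facts freely (cf.\ \cite[\S\S1.4, 2.2, 5.1]{Ru}). The function $D^{1/2}$ satisfies the triangle inequality, $\lambda(z)\le2D$, and $\lambda(\varphi_y(z))=\lambda(y)\lambda(z)/D^2$. For $0\le r\le1$,
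\begin{equation}\label{dil}
D(rz,y)\approx1-r+D(z,y),\qquad|rv|_{rz}\le\big(\lambda(z)/\lambda(rz)\big)^{1/2}|v|_z .
\end{equation}
Also $|d\log(1-\la z,y\ra)|\lesssim(\lambda(z)/D)^{1/2}$, and $|d\pi|\lesssim\lambda^{1/2}\|\pi\|_{C^1}$ for $\pi\in C^1(\overline{\B})$. On a radius, $ds\approx d|x|/(1-|x|)$.

Let $\Lambda\subset\B$ be a maximal set with $|\varphi_y(y')|\ge1/4$ for distinct $y,y'\in\Lambda$. Partition $\B$ into Borel sets $E_y\subset\{|\varphi_y|<1/4\}$, $y\in\Lambda$. Define
$$\omega=\omega(z,y)=\Big(\frac{\lambda(y)}{D}\Big)^{m+1}\Big(\frac{\lambda(z)}{D}\Big)^{1/16}.$$
This function is bounded and tends to zero uniformly as $\rho(z,y)\to\infty$, and $|d_z\log\omega|\lesssim1$. Furthermore,
\begin{gather}
\sum_{y\in\Lambda}\omega(z,y)\lesssim1,\qquad\omega(z,x)\omega(x,y)\lesssim\omega(z,y),\label{om1}\\
\int_{[0,z]}\omega(x,y)^j\,ds(x)\lesssim(\lambda(y)/D(z,y))^{j(m+1)}\qquad(1\le j\le6).\label{om2}
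\end{gather}
The first is the Forelli-Rudin estimate \cite[1.4.10]{Ru}. The second follows from $\lambda(x)D(z,y)\lesssim D(z,x)D(x,y)$, and the third from \eqref{dil}.

In this section $\mu$ denotes a positive measure on $\B$ with $\int|f|^2d\mu\le\|f\|^2$ for all $f\in H^2_m$. Testing on kernel functions gives
\begin{equation}\label{box}
\mu\{z:D(z,y)\le r\}\lesssim r,\qquad\int(\lambda(y)/D)^2\,d\mu(z)\lesssim\lambda(y).
\end{equation}
For a nonnegative sequence $\kappa=(\kappa_y)_{y\in\Lambda}$ and $j=1,2,3$, put
$$\|\kappa\|^2=\sum_y\kappa_y^2\lambda(y),\qquad\gamma_j^\kappa(z)=\Big(\sum_y\kappa_y^2\,\omega(z,y)^{2j}\Big)^{1/2}.$$
Then $\gamma_3^\kappa\lesssim\gamma_2^\kappa\lesssim\gamma_1^\kappa$. A nonnegative sequence $c$ is a \emph{Carleson sequence} if $\sum c_y^2\lambda(y)\delta_y$ is a multiple of such a measure $\mu$. We fix one and write $\gamma_j=\gamma_j^c$. By \eqref{box} and \eqref{om1}, $c$ and $\gamma_j$ are bounded. Implied constants may depend on $m$ and $c$.

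For a $2$-form $\Omega$, put $(K\Omega)_z(v)=\int_0^1\Omega_{rz}(z,rv)\,dr$. The Poincar\'e formula for a $1$-form $\vartheta$ reads
\begin{equation}\label{poin}
\vartheta=d\int_{[0,z]}\vartheta+Kd\vartheta .
\end{equation}

\begin{Lemma}\label{gauge}
Let $\|\kappa\|<\infty$ and $j\in\{1,2,3\}$.

{\rm(i)} $\sum_y\kappa_y\omega^{j+1}\lesssim\gamma_j^\kappa$ and $\|\gamma_1^\kappa\|_{L^2(\mu)}\lesssim\|\kappa\|$.

{\rm(ii)} If $|d\alpha|\le\gamma_j^\kappa$, then $|\alpha(z)-\alpha(x)|\lesssim\gamma_j^\kappa(z)\,\omega(z,x)^{-j}$.

{\rm(iii)} If $|\Omega|\le(\gamma_3^\kappa)^2$, then $|K\Omega|\lesssim(\gamma_3^\kappa)^2$.

{\rm(iv)} The function $I(z)=\int_{[0,z]}\gamma_1\gamma_1^\kappa\,ds$ satisfies $\|I\|_{L^2(\mu)}\lesssim\|\kappa\|$.
\end{Lemma}

\begin{proof}
Part (i) follows from the Cauchy-Schwarz inequality, \eqref{om1} and \eqref{box}. By \eqref{om1} we also have
\begin{equation}\label{temp}
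\gamma_j^\kappa(x)\lesssim\gamma_j^\kappa(z)\,\omega(z,x)^{-j}.
\end{equation}

For (ii), put $r=1-D(z,x)/2$. Join $z$ to $rz$ radially, $rz$ to $rx$ by a geodesic, and $rx$ to $x$ radially. The geodesic has bounded length, since $\lambda(rz)\approx\lambda(rx)\approx D(rz,rx)\approx D(z,x)$. At a point $x'$ of the first segment, $\omega(z,x')\approx(\lambda(z)/\lambda(x'))^{1/16}$. On the last segment, $D(z,x')\approx D(z,x)$. Integrating \eqref{temp} along the path gives (ii).

For $x\in[0,z]$, \eqref{temp} gives $\gamma_3^\kappa(x)^2\lesssim(\lambda(x)/\lambda(z))^{3/8}\gamma_3^\kappa(z)^2$. By \eqref{dil},
$$|K\Omega|(z)\lesssim\gamma_3^\kappa(z)^2\int_{[0,z]}(\lambda(z)/\lambda(x))^{1/8}ds\lesssim\gamma_3^\kappa(z)^2,$$
which is (iii).

For (iv), put $\tau(x,z)=\int_{[x,z]}\gamma_1^2\,ds$. Since $\int_{[0,z]}\gamma_1^2(1+\tau)^{-2}ds\le1$,
$$I(z)^2\le\sum_y\kappa_y^2\int_{[0,z]}\omega(x,y)^2(1+\tau(x,z))^2\,ds(x).$$
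We show that the last integral has $\mu$-integral $\lesssim\lambda(y)$. For $v\in\Lambda$ put
$$b_v(z)=\Big(\frac{\lambda(v)}{D(z,v)}\Big)^2,\qquad S_r(z)=\sum_{v:\,D(z,v)\le r}c_v^2\,b_v(z)^2 .$$
If $\lambda(x)\le2r$, then $\tau(x,z)\lesssim1+S_r(z)$. Indeed, \eqref{om2} handles the terms with $D(z,v)\le r$. For the others, $\int_{[x,z]}\omega(\cdot,v)^2ds\lesssim\omega(x,v)^2$, and \eqref{om1} applies.

Now let $r=2^k\lambda(y)$ with $k\ge-1$, and consider the part of $[0,z]$ on which $r/2<D(x,y)\le r$. There $\lambda(x)\le2r$, and $\int\omega(x,y)^2ds\lesssim2^{-4k}$. This part is empty unless $D(z,y)\le Cr$. It therefore suffices to prove
\begin{equation}\label{JN}
\int_{D(z,y)\le Cr}(1+S_r)^2\,d\mu\lesssim r .
\end{equation}
The points $v$ that occur satisfy $D(v,y)\lesssim r$. If $\lambda(v')\le\lambda(v)$, the triangle inequality gives $b_v(z)b_{v'}(z)\lesssim b_v(v')$, so $\int b_v^2b_{v'}^2\,d\mu\lesssim b_v(v')\lambda(v')$. Applying \eqref{box} twice to the measure $\sum c_v^2\lambda(v)\delta_v$, we obtain
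$$\sum_{D(v,y)\lesssim r}c_v^2\sum_{v'}c_{v'}^2\lambda(v')b_v(v')\lesssim\sum_{D(v,y)\lesssim r}c_v^2\lambda(v)\lesssim r .$$
This proves \eqref{JN}.
\end{proof}

We next record a version of the decompositions of Coifman-Rochberg \cite{CR} and Rochberg-Wu \cite{RW}. Put $b=8(m+1)$ and $\beta_y(z)=(\lambda(y)/(1-\la z,y\ra))^b$. An \emph{atom of size $t$ at $y$} is a function $p=\beta_y\cdot(\pi\circ\varphi_y)$, where $\pi$ is holomorphic on $2\B$ and $|\pi|\le t$. It satisfies
\begin{equation}\label{atom}
|dp|\lesssim t\,\omega^8,\qquad|R^jp|\lesssim t\,(\lambda(y)/D)^bD^{-j}\quad(0\le j\le b).
\end{equation}
The second bound is Cauchy's estimate for $\zeta\mapsto p(\zeta z)$ on a disk about $1$ whose radius is a small multiple of $D$. A \emph{$\kappa$-sum} is a series $\sum_{y\in\Lambda}f_y$ in which $f_y$ is an atom of size $\kappa_y$ at $y$. Its differential is $O(\gamma_3^\kappa)$.

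\begin{Lemma}\label{atoms}
{\rm(i)} A $\kappa$-sum $f$ satisfies $\|f\|\lesssim\|\kappa\|$ in $H^2_m$. Every $f\in H^2_m$ is a $\kappa$-sum with $\|\kappa\|\lesssim\|f\|$.

{\rm(ii)} Every $\phi\in\clm$ is a $c'$-sum for some Carleson sequence $c'$.

{\rm(iii)} If $h$ is a $c$-sum, then $(R^bh)H^2_m\subset\clk_b$.
\end{Lemma}

\begin{proof}
Let $L(z,y)=(\lambda(y)\lambda(z)/D^2)^{m+1}$. The Forelli-Rudin estimates give $\sum_yL\lesssim1$ and $\int L\,\lambda(z)^{-m}dV(z)\lesssim\lambda(y)$. By the Cauchy-Schwarz inequality, for holomorphic $g$,
\begin{equation}\label{schur}
\lambda^b|g|\le\sum_y\kappa_yL(\cdot,y)\quad\Longrightarrow\quad\|g\|_{\clk_b}\lesssim\|\kappa\|.
\end{equation}
Taking $g=(1+R)^bf$ and using \eqref{atom} proves the first assertion of (i).

Let $Q(t)$ be a suitable constant multiple of $\prod_{l=0}^{b-1}(t+b+l)$. A computation on homogeneous polynomials shows that
$$f=\int\beta_x\,\tilde f(x)\,\lambda(x)^{-m-1}dV(x),\qquad\tilde f=\lambda^b\,Q(R)f .$$
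For $x\in E_y$, the function $\beta_x$ is an atom of size $4^b$ at $y$, with
$$\pi(w)=\lambda(x)^b(1-\la y,x\ra)^{-b}(1-\la w,\varphi_y(x)\ra)^{-b}.$$
The integral over $E_y$ is thus an atom of size $\kappa_y$, where $\kappa_y^2\lambda(y)\approx\int_{E_y}|\tilde f|^2\lambda^{-m}dV$. This completes (i).

Apply the same construction to $\phi\in\clm$, and call the sizes $c'_y$. Since $Q(R)\phi$ has order $b$, the measure $|\tilde\phi|^2\lambda^{-m}dV$ is a multiple of a measure $\mu$. If $f$ is a $\kappa$-sum, Lemma \ref{gauge}(ii) gives $|f(y)|\lesssim|f(x)|+\gamma_1^\kappa(x)$ for $x\in E_y$. Part (i) and Lemma \ref{gauge}(i) then give $\sum(c'_y)^2\lambda(y)|f(y)|^2\lesssim\|f\|^2$, which is (ii).

Finally, $|f(z)|\lesssim|f(y)|+\gamma_1^\kappa(y)/\omega(y,z)$ for all $z$ and $y$. Hence \eqref{schur} applies to $g=fR^bh$ with a multiple of the sequence $c_y(|f(y)|+\gamma_1^\kappa(y))$. That sequence has norm $\lesssim\|\kappa\|$, and (iii) follows.
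\end{proof}

For a $\kappa$-sum $f=\sum f_y$ and a function $\alpha$, put $f_\alpha=\sum\alpha(y)f_y$. By \eqref{atom} and Lemma \ref{gauge}(i) and (ii),
\begin{equation}\label{sew}
|d\alpha|\le\gamma_j^{\kappa'}\quad\Longrightarrow\quad|\alpha\,df-df_\alpha|\lesssim\gamma_j^{\kappa'}\sum_y\kappa_y\omega^{8-j}\lesssim\gamma_j^{\kappa'}\gamma_3^\kappa .
\end{equation}
For $j=2,3$ and a smooth function $u$, let $[u]_j$ be the infimum of those $A$ for which
$$u=h+\overline{h'}+q,\qquad h\text{ and }h'\text{ are }Ac\text{-sums},\qquad|dq|\le A\gamma_j^2 .$$
Note that $|du|\lesssim[u]_j\gamma_j$. Applying \eqref{sew} to $h$ and $h'$ gives the following \emph{chain rule}. If $dw=\sum_l\alpha_l\,du_l+\vartheta$, where the sum is finite, $|\alpha_l|\le A_l$, $|d\alpha_l|\le A_l\gamma_j$ and $|\vartheta|\le A\gamma_j^2$, then
\begin{equation}\label{chain}
[w]_j\lesssim A+\sum_lA_l[u_l]_j .
\end{equation}

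The next lemma converts $L^2$ estimates into uniform ones. Its proof combines the Pick property with a change of density of the kind introduced by Lewis \cite{L}.

\begin{Lemma}\label{pick}
Let $w$ be a function on $\B$, and let $C,\delta>0$. Suppose that for each $\mu$ and each unit vector $f\in H^2_m$ there is $g\in H^2_m$ with $\|g\|\le C$ and $\|wf-g\|_{L^2(\mu)}\le\delta$. Then $\sup|w-\chi|\le\sqrt2\,\delta$ for some $\chi\in\clm$ with $\|\chi\|\le\sqrt2\,C$.
\end{Lemma}

\begin{proof}
Balls of $\clm$ are convex and are compact for pointwise convergence. By the minimax theorem it suffices, for each probability measure $\sigma$ with finite support $X$, to find $\chi$ with $\|\chi\|\le\sqrt2\,C$ and $\int|w-\chi|^2d\sigma\le2\delta^2$.

Let $A$ maximize $\int\log\la Ak_z,k_z\ra\,d\sigma$ among the positive operators of trace one on the span of $\{k_z:z\in X\}$. Put $d\mu=d\sigma/\la Ak_z,k_z\ra$. Differentiating along the segment from $A$ to a rank one projection shows that $\int|f|^2d\mu\le\|f\|^2$. Write $\mu_z=\mu(\{z\})$. By duality, the hypothesis gives, for all scalars $t_z$,
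$$\Big\|\sum_Xt_z\overline{w(z)}k_z\Big\|^2\le2C^2\Big\|\sum_Xt_zk_z\Big\|^2+2\delta^2\sum_X|t_z|^2/\mu_z .$$
Let $v(z)$ be $(\lambda(z)/\mu_z)^{1/2}$ times the $z$-th coordinate functional on $\C^X$. The inequality is the positivity condition of Theorem \ref{Leech}(i) for $a(z)=\sqrt2\,(C,\delta v(z))$. So there is a contractive column multiplier $(\phi,Y)$, with $Y=(Y_z)_{z\in X}$, such that $w=\sqrt2\,(C\phi+\delta vY)$ on $X$. For $f\in H^2_m$,
$$\int|vY|^2|f|^2d\mu=\sum_X\lambda(z)|Y_z(z)f(z)|^2\le\sum_X\|Y_zf\|^2\le\|f\|^2 .$$
Summing over a spectral decomposition of $A$ gives $\int|vY|^2d\sigma\le1$. Take $\chi=\sqrt2\,C\phi$.
\end{proof}

\begin{Theorem}\label{dist}
If $w$ is smooth and bounded, then $\inf_{\chi\in\clm}\sup|w-\chi|\lesssim[w]_2$.
\end{Theorem}

\begin{proof}
Let $[w]_2<\delta$, and write $w=h+\overline{h'}+q$ accordingly. Write a unit vector $f\in H^2_m$ as a $\kappa$-sum with $\|\kappa\|\lesssim1$. Put $\kappa'_y=\kappa_y+c_y|f(y)|$, so that $\|\kappa'\|\lesssim1$. Since $|f(z)|\lesssim|f(y)|+\gamma_1^\kappa(z)/\omega(z,y)$, we have $|f|\gamma_2\lesssim\gamma_1^{\kappa'}$.

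The function $G=wf-f_w-h_f-\overline{h'_{\bar f}}$ satisfies
$$dG=(w\,df-df_w)+(f\,dh-dh_f)+\overline{(\bar f\,dh'-dh'_{\bar f})}+f\,dq .$$
By \eqref{sew}, $|dG|\lesssim\delta\gamma_1\gamma_1^{\kappa'}$. Lemma \ref{gauge}(iv) gives $\|G-G(0)\|_{L^2(\mu)}\lesssim\delta$. By Lemma \ref{atoms}(i), $h'_{\bar f}$ has norm $\lesssim\delta$ in $H^2_m$, and hence in $L^2(\mu)$. The same lemma bounds the norm of $g=f_w+h_f+G(0)$ in $H^2_m$ independently of $f$. Thus $\|wf-g\|_{L^2(\mu)}\lesssim\delta$, and Lemma \ref{pick} applies.
\end{proof}

\section{Hilbert modules of finite multiplicity}

Let $\clc$ be the $C^*$-algebra generated by $\clm$ in $C_b(\B)$. By Theorem \ref{corona}(ii) and the Stone-Weierstrass theorem, $\clc$ is the algebra of all continuous functions on the maximal ideal space of $\clm$. Our first aim is to show that $\clc$ contains every bounded $u$ with $[u]_3<\infty$. We begin with the holomorphic terms.

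\begin{Lemma}\label{hol}
If $h$ is a $c$-sum for a Carleson sequence $c$, then $e^{i\re h}\in\clc$.
\end{Lemma}

\begin{proof}
By \eqref{chain}, $[e^{it\re h}]_2$ and $[e^{it\im h}]_2$ are $O(t)$ as $t\to0$. Take $t=1/N$ with $N$ a large integer. Theorem \ref{dist} provides $\chi,\chi'\in\clm$ that are uniformly within $1/2$ of $e^{it\re h}$ and $e^{it\im h}$, respectively. They are invertible in $\clm$ by Theorem \ref{corona}(ii). They have holomorphic logarithms that differ from $it\re h$ and $it\im h$ by bounded functions. Hence
$$\phi=ith-\log\chi-i\log\chi'$$
is bounded. The function $R^b\log\chi=R^{b-1}(\chi^{-1}R\chi)$ has order $b$, and so does $R^b\log\chi'$. Lemma \ref{atoms}(iii) and Theorem \ref{corona}(i) show that $\phi\in\clm$. Taking imaginary parts, we get
$$e^{it\re h}=\frac{\chi}{|\chi|}\,e^{i\im\phi}\,e^{i\log|\chi'|}\in\clc .$$
Now take the $N$-th power.
\end{proof}

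The next proof imitates It\^o's formula. Along a widely separated family of atoms, the sum of the squared moduli is, up to a small error and a pluriharmonic term, a function of the sum of the atoms.

\begin{Lemma}\label{ito}
If $\sum p_y$ is a $c$-sum for a Carleson sequence $c$, and $q=\sum|p_y|^2$, then $e^{iq}\in\clc$.
\end{Lemma}

\begin{proof}
By the Stone-Weierstrass theorem, it is enough to show that two characters $\xi_1,\xi_2$ of $C_b(\B)$ which agree on $\clc$ agree on $e^{iq}$. Fix $\delta>0$. We choose three parameters in turn. First choose $r$ so that $\omega(z,y)\le\delta$ whenever $\rho(z,y)\ge r$. Next choose a large $r'>2r$, and partition $\Lambda$ into finitely many $r'$-separated sets $\Lambda_1,\dots,\Lambda_L$. Last choose a large $T$. Implied constants do not depend on these choices.

Put $H_k=\sum_{y\in\Lambda_k}p_y$, and let $\Gamma_k$ be the function $\gamma_2^\kappa$ for the restriction $\kappa$ of $c$ to $\Lambda_k$. Then $|dH_k|\lesssim\Gamma_k$ and $\sum_k\Gamma_k^2=\gamma_2^2$. By Lemma \ref{hol} and trigonometric approximation, $F(H_k/T)\in\clc$ for every continuous $\mathbb Z[i]$-periodic function $F$ on $\C$. So there are constants $\zeta_k$ such that $G_k=H_k/T-\zeta_k$ satisfies
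$$\xi_1(F(G_k))=\xi_2(F(G_k))=F(0)$$
for all such $F$.

Fix smooth real $\mathbb Z[i]$-periodic functions $\Xi$ and $\eta$, independent of the parameters, with the following properties: $\Xi(\zeta)=|\zeta|^2$ for $|\zeta|\le1/3$, $0\le\eta\le1=\eta(0)$, and $\eta$ vanishes at distance at least $1/4$ from $\mathbb Z[i]$. Define
\begin{gather*}
\alpha_k=T\,\frac{\partial\Xi}{\partial\zeta}(G_k),\qquad e_y=\alpha_k-\overline{p_y}\quad(y\in\Lambda_k),\qquad h_k=\sum_{y\in\Lambda_k}e_y(y)\,p_y,\\
u_k=\sum_{y\in\Lambda_k}|p_y|^2-T^2\,\Xi(G_k)+2\re h_k .
\end{gather*}
Differentiation gives
\begin{equation}\label{du}
du_k=-2\re\sum_{y\in\Lambda_k}\big(e_y-e_y(y)\big)\,dp_y .
\end{equation}
We have $|de_y|\lesssim\Gamma_k$, uniformly in $T$. By Lemma \ref{gauge}(ii) and \eqref{atom}, the $y$-th term of \eqref{du} is $O(\Gamma_kc_y\omega^6)$. Hence $|du_k|\lesssim\Gamma_k^2$ everywhere, and at a point $z$ the terms with $\rho(z,y)\ge r$ contribute $O(\delta\Gamma_k^2)$.

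At most one $y\in\Lambda_k$ has $\rho(z,y)<r$. Suppose that there is one and that $\eta(G_k(z))\ne0$. Since $dH_k$ is bounded, for large $T$ the function $G_k$ stays within $1/3$ of one lattice point on the geodesic from $z$ to $y$. On that geodesic $\alpha_k-\overline{H_k}$ is constant, so $de_y=\sum_{y'\ne y}d\overline{p_{y'}}$, with $y'$ running over $\Lambda_k$. At each point $x$ of the geodesic, therefore,
$$|de_y(x)|\lesssim\Gamma_k(x)\sup_{y'\ne y}\omega(x,y').$$
By \eqref{temp}, $\Gamma_k(x)\le C_r\Gamma_k(z)$. So if $r'$ is large in terms of $r$ and $\delta$, then $|e_y(z)-e_y(y)|\le\delta\,\Gamma_k(z)$, and this term of \eqref{du} is also $O(\delta\Gamma_k^2)$.

Put $u=\sum_ku_k$ and $\eta_*=\prod_k\eta(G_k)$. We have shown that $|du|\lesssim\gamma_2^2$ everywhere, and that $|du|\lesssim\delta\gamma_2^2$ where $\eta_*\ne0$. For $w=\eta_*e^{iu}$ we have $dw=iw\,du+e^{iu}d\eta_*$. The last term is a combination of the forms $dH_k$ and $d\overline{H_k}$, with coefficients of size at most $C_L/T$ and differentials of size at most $C_L\gamma_2/T$. By \eqref{chain}, $[w]_2\lesssim\delta$ for large $T$. Theorem \ref{dist} gives $|\xi_1(w)-\xi_2(w)|\lesssim\delta$.

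Now $\xi_1(\eta_*)=\xi_2(\eta_*)=1$. Each $h_k$ is a multiple of a $c$-sum, so the unimodular function $e^{i(q-u)}$ lies in $\clc$. Hence $|\xi_1(e^{iq})-\xi_2(e^{iq})|\lesssim\delta$, and $\delta$ was arbitrary.
\end{proof}

\begin{Proposition}\label{cont}
If $q$ is real and smooth and $|dq|\le\gamma_3^2$, then $e^{iq}\in\clc$. Consequently, every bounded $u$ with $[u]_3<\infty$ belongs to $\clc$.
\end{Proposition}

\begin{proof}
We may assume that $c\ne0$ and $q(0)=0$. The functions $\sigma_y=c_y^2\omega(\cdot,y)^6/\gamma_3^2$ form a smooth partition of unity, and $|d\sigma_y|\lesssim\sigma_y$. Put $q_y(z)=\int_{[0,z]}\sigma_y\,dq$, so that $q=\sum q_y$. Both $\sigma_y\,dq$ and its exterior derivative $d\sigma_y\wedge dq$ are $O(c_y^2\omega^6)$. By \eqref{om2}, \eqref{poin} and Lemma \ref{gauge}(iii),
\begin{equation}\label{mol}
|q_y|\lesssim c_y^2(\lambda(y)/D)^{6(m+1)},\qquad|dq_y|\lesssim c_y^2\omega^6 .
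\end{equation}

Average $q$ and the $q_y$ against a smooth invariant kernel supported at small distance. Since $dq$ is bounded, this changes $q$ by an arbitrarily small amount in the supremum norm, so it suffices to treat the averaged function. Averaging commutes with automorphisms and preserves \eqref{mol}, with constants that may depend on the kernel. We may therefore assume, in addition, that the functions $B^y=c_y^{-2}q_y\circ\varphi_y$ (for $c_y\ne0$) are bounded in $C^2$ on compact sets, uniformly in $y$.

Use the coordinate $x=\varphi_y(z)$ and put $\Delta=D(x,y)$. Then
$$\lambda(y)/D(z,y)=\Delta,\qquad|\beta_y|=\Delta^b,\qquad\omega=\Delta^{m+1}(\lambda(x)/\Delta)^{1/16}.$$
Let $B^y_\varepsilon=B^y/(\Delta^{2b}+\varepsilon)$. From \eqref{mol} we get $|dB^y_\varepsilon|\lesssim\omega^6/(\Delta^{2b}+\varepsilon)$. Since $\omega^2\lesssim(\Delta^{2b})^{1/8}$,
$$|d(B^y-\Delta^{2b}B^y_\varepsilon)|=\varepsilon|dB^y_\varepsilon|\lesssim\varepsilon^{1/8}\omega^4 .$$

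Given $\delta>0$, take $\varepsilon=\delta^8$. The functions $B^y_\varepsilon$ are uniformly bounded, they are uniformly bounded in $C^2$ on compact sets, and $|dB^y_\varepsilon|\le C_\varepsilon\lambda^{3/8}$. They therefore form a totally bounded set for the norm
$$\|B\|_*=\sup|B|+\sup\lambda^{-1/4}|dB| .$$
By \eqref{dil}, their dilates $B^y_\varepsilon(rx)$ obey the same bound on the differential, and so converge to $B^y_\varepsilon$ in this norm as $r\to1$. Each dilate is a limit of real polynomials in $C^1(\overline{\B})$, and hence in $\|\cdot\|_*$. We can thus choose real polynomials $Q_y$, from a finite list, with $\|B^y_\varepsilon-Q_y\|_*\le\delta$. It follows that
$$|d(B^y-\Delta^{2b}Q_y)|\lesssim\delta\,\omega^4 .$$

By polarization, each polynomial in the list is a signed sum of squared moduli of holomorphic polynomials $\pi$. Also $c_y\beta_y\cdot(\pi\circ\varphi_y)$ is an atom of size at most $C_\delta c_y$. Summing over $y$, we obtain
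$$q=\sum_{k=1}^{N}\pm\sum_y|p_{y,k}|^2+v,\qquad|dv|\lesssim\delta\gamma_2^2,$$
where $N<\infty$, the signs depend only on $k$, and each $\sum_yp_{y,k}$ is a $C_\delta c$-sum. Lemma \ref{ito} gives $e^{i(q-v)}\in\clc$. Theorem \ref{dist} puts $e^{iv}$ within $O(\delta)$ of $\clm$. Hence $e^{iq}\in\clc$.

For the last assertion we may take $u$ real. Then $u=\re h+q$, where $h$ is a multiple of a $c$-sum and $|dq|\lesssim\gamma_3^2$. Multiples of $c$ are Carleson sequences, so Lemma \ref{hol} and the first assertion give $e^{itu}\in\clc$ for all real $t$. Finally, $(e^{itu}-1)/(it)\to u$ uniformly as $t\to0$.
\end{proof}

We can now trivialize the bundle of an idempotent by applying Kato's transport equation \cite{K} along radii.

\begin{Theorem}\label{free}
Every finitely generated projective $\clm$-module is free. Equivalently, for every idempotent $P\in\clm(\C^n,\C^n)$ there are $U\in\clm(\C^r,\C^n)$ and $V\in\clm(\C^n,\C^r)$, for some $r$, with $UV=P$ and $VU=I$.
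\end{Theorem}

\begin{proof}
By Lemma \ref{atoms}(ii), all entries of $P$ are $c$-sums for a single Carleson sequence $c$. In this proof constants may depend on $P$. The orthogonal projection onto $\ran P(z)$ is $\Pi=P(P+P^*-I)^{-1}$, and $(P+P^*-I)^2\ge I$. Thus $\Pi$ is a smooth function of $P$ with bounded derivatives, and $|d\Pi|\lesssim\gamma_3$.

The matrix $1$-form $A=d\Pi\,\Pi-\Pi\,d\Pi$ is skew-adjoint and satisfies $A\Pi-\Pi A=d\Pi$. Define $W$ by solving $dW=AW$ along each radius, with $W(0)=I$. Then $W$ is smooth and unitary, and
\begin{equation}\label{frame}
\Pi W=W\,\Pi(0).
\end{equation}

The form $\vartheta=W^*(dW-AW)$ vanishes on radial vectors, and
$$d\vartheta+\vartheta\wedge\vartheta=W^*(A\wedge A-dA)W .$$
The right side is $O(\gamma_3^2)$, because $dA=-2\,d\Pi\wedge d\Pi$. Since $\int_{[0,z]}\vartheta=0$ and $K(\vartheta\wedge\vartheta)=0$, formula \eqref{poin} and Lemma \ref{gauge}(iii) give $|\vartheta|\lesssim\gamma_3^2$. Hence
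$$dW=AW+O(\gamma_3^2),\qquad|dW|\lesssim\gamma_3 .$$
The entries of $AW$ are combinations of the forms $dP_{jk}$ and $d\overline{P_{jk}}$, with bounded coefficients whose differentials are $O(\gamma_3)$. By \eqref{chain}, $[W_{jk}]_3<\infty$. Proposition \ref{cont} shows that the entries of $W$ lie in $\clc$.

So $W$ extends to a continuous unitary function on the maximal ideal space of $\clm$, and \eqref{frame} persists there by density. The range bundle of the Gelfand transform of $P$ is therefore trivial, and Theorem \ref{NT} completes the proof.
\end{proof}

In particular, every complemented submodule of $H^2_m\otimes\C^n$ is similar to some $H^2_m\otimes\C^r$. Together with Section 3, this gives the main result of the paper.

\begin{Theorem}\label{main}
Let $1\le m<\infty$, and let $\cle$ and $\cle_*$ be separable Hilbert spaces. The following are equivalent:

{\rm(i)} for every $\theta\in\clm(\cle,\cle_*)$ with closed range, $\clh_\theta$ is similar to a DA-module if and only if $\theta$ has a regular inverse;

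{\rm(ii)} $m=1$, or $\dim\cle<\infty$, or $\dim\cle_*<\infty$.
\end{Theorem}

\begin{proof}
If (ii) fails, then so does (i), by Theorem \ref{counter}. Assume (ii). By Theorem \ref{DFS}, it is enough to show that $\ran M_{I-\theta\psi}$ is similar to a DA-module whenever $\theta\psi\theta=\theta$. For $m=1$ this follows from the Beurling-Lax-Halmos theorem. For $\dim\cle_*<\infty$ it follows from Theorem \ref{free}. The remaining case is Theorem \ref{finE}.
\end{proof}

For matrices, similarity can be read off from the values of $\theta$.

\begin{Corollary}\label{matrix}
For $\theta\in\clm(\C^k,\C^n)$ the following are equivalent:

{\rm(i)} $M_\theta$ has closed range and $\clh_\theta$ is similar to a DA-module;

{\rm(ii)} $\theta$ has a regular inverse;

{\rm(iii)} $\theta=U\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)V$ for some $r$ and some invertible multipliers $U$ and $V$;

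{\rm(iv)} the rank of $\theta(z)$ is constant, and the nonzero singular values of $\theta(z)$ are bounded away from zero on $\B$.

In particular, if $\theta(z)^*\theta(z)\ge\delta I$ on $\B$ for some $\delta>0$, then $\theta$ can be completed to an invertible $n\times n$ multiplier.
\end{Corollary}

\begin{proof}
Theorem \ref{DFS} shows that (i) implies (ii), and (iii) clearly implies (i) and (iv). Assume (ii). The idempotents $\psi\theta$ and $\theta\psi$ and their complements have free ranges, by Theorem \ref{free}. The map $\theta$ is an isomorphism from the range of $\psi\theta$ onto the range of $\theta\psi$, and it annihilates the range of $I-\psi\theta$. Choosing bases gives (iii).

Assume (iv), with rank $r$. The minors of size $r+1$ vanish. Those of size $r$ generate the unit ideal, by Theorem \ref{corona}(ii). So the cokernel of $\theta:\clm^k\to\clm^n$ is projective \cite[Proposition 20.8]{E}. The image is then a projective direct summand, which gives (ii).
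\end{proof}

\section{Concluding remarks}

The converse always holds over the full Fock space \cite[Section 5]{DFS}, and Theorem \ref{counter} locates the difference between the two settings. The idempotent $I-\theta\psi$ constructed there has no idempotent multi-analytic lifting. Otherwise Popescu's Beurling theorem, as stated in \cite[Theorem 2.4]{DFS}, would give a factorization $UV$ of the lifting with $VU=I$. Compressing it to the symmetric Fock space would make $\clh_\theta$ similar to a DA-module.

The proof of Theorem \ref{free} uses $m<\infty$ in an essential way, through the corona theorem and the estimates of Section 4. It says nothing about matrices of multipliers of $H^2_\infty$, and it gives no explicit bound on the similarity.

\end{document}
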